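\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lo}{\operatorname{low}}
\newcommand{\hi}{\operatorname{high}}

\begin{document}

\title{Counting cube moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldridge and Lowrance proved that two cube diagrams of the same link are related by cube moves. We make their theorem quantitative. If the projections of the diagrams are related by $N$ commutations and $S$ other grid moves through grids of size at most $m$, then $O(N+mS+m^2)$ cube moves suffice, and the size need never exceed $5m/2+4$. We deduce a polynomial bound on cube moves for every link type. The term $m^2$ is necessary, and the factor $5/2$ cannot be lowered below $7/6$.
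\end{abstract}

\maketitle

\section{Introduction}

The theorems of Reidemeister and Markov tell us which moves relate two pictures of a link. They do not say how many moves are needed, or how large the pictures become along the way. Baldridge and Lowrance \cite{BL} proved a $3$-dimensional theorem of the same kind for cube diagrams. Here we bound both quantities for their moves.

\medskip

A cube diagram of size $n$ is a lattice link in an $n\times n\times n$ cube whose three coordinate projections are grid diagrams. The main theorem of \cite{BL} says that two cube diagrams represent the same oriented link exactly when they are related by cube commutations, stabilizations and destabilizations. We call these \emph{cube moves}. In each projection a cube move appears as at most one grid move, so relating two cube diagrams is at least as hard as relating their projections. Our main result is that it is not much harder. All implied constants in this paper are absolute.

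\begin{Theorem}\label{main}
Let $\Gamma$ and $\Gamma'$ be cube diagrams. Suppose their $(x,y)$-projections are joined by $N$ commutations and $S$ other grid moves, through grid diagrams of size at most $m$. Then $\Gamma$ and $\Gamma'$ are joined by $O(N+mS+m^2)$ cube moves, through cube diagrams of size at most $\frac52m+4$.
\end{Theorem}

By Cromwell's theorem \cite{Cr}, the hypothesis holds for some $N$, $S$ and $m$ whenever the links are isotopic. Thus Theorem~\ref{main} contains the theorem of Baldridge and Lowrance, which we do not use. We also compare cube moves with Reidemeister moves.

\begin{Theorem}\label{reid}
If two cube diagrams have size at most $n$ and their $(x,y)$-projections differ by $r$ Reidemeister moves, then the cube diagrams differ by $O((n^2+r)^6)$ cube moves.
\end{Theorem}

Together with work of Lackenby \cite{L1,L2} and Dynnikov \cite{Dy}, these theorems give the following.

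\begin{Corollary}\label{poly}
For every oriented link type $L$ there is a polynomial $q_L$ such that any two cube diagrams of $L$ of size at most $n$ differ by at most $q_L(n)$ cube moves.

A cube diagram of the unknot of size $n$ can be reduced to size $2$ by $O(n^{10})$ cube moves, through diagrams of size $O(n)$. If the number of moves is unrestricted, size $\frac52n+4$ is enough.
\end{Corollary}

One might hope for more: that cube moves can follow grid moves with no extra stabilizations, or with a bounded amount of extra room. This is false.

\begin{Theorem}\label{lower}
For each of the following properties and for arbitrarily large $n$, there are two cube diagrams of size $n$ with that property.
\begin{enumerate}
\item They represent the unknot and have the same $(x,y)$-projection, but joining them takes at least $n^2/8-O(n)$ cube moves.
\item They represent a trivial link and have the same $(x,y)$-projection, but joining them takes at least $n/2-1$ stabilizations.
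\item Their $(x,y)$-projections are related by commutations and cyclic permutations alone, but every sequence of cube moves between them reaches size at least $(7n-2)/6$.
\end{enumerate}
\end{Theorem}

For two diagrams with the same projection, our proof uses $O(n^2)$ moves and $O(n)$ stabilizations, so (1) and (2) are sharp up to constants. By (3), the extra room needed in Theorem~\ref{main} is linear in the worst case. We do not determine the best factor between $7/6$ and $5/2$, or whether the term $mS$ can be reduced. The examples in (2) and (3) have many components, and we do not know whether every cube diagram of the unknot can be simplified without stabilizing.

\medskip

Earlier quantitative work on cube diagrams concerns the size of a single diagram. Baldridge and McCarty \cite{BM} found by computer that most small grid diagrams of nontrivial knots do not lift to cube diagrams, and McCarty \cite{Mc} showed that the least size of a cube diagram can detect chirality. We know of no earlier estimate for cube moves. The constructions in \cite{BL} repair incorrect crossings one at a time, enlarging the diagram at each repair. We instead choose lifts with no incorrect crossings, and carry an arbitrary cube diagram to such a lift by one sweep across the plane.

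\medskip

Section~\ref{sec:cube} reviews cube diagrams and defines these lifts. Theorem~\ref{main} is proved in Section~\ref{sec:moves}, Theorem~\ref{reid} and Corollary~\ref{poly} in Section~\ref{sec:poly}, and Theorem~\ref{lower} in Section~\ref{sec:lower}.

\section{Cube Diagrams}\label{sec:cube}

\subsection{Definition}
We describe cube diagrams by coordinates. A \emph{cube polygon} of size $n$ is given by an $n$-element index set with a fixed-point-free permutation $i\mapsto i+1$, and real numbers $x_i,y_i,z_i$, with no repetition among the $x_i$, among the $y_i$, or among the $z_i$. Put $P_i=(x_i,y_i)$. The \emph{bend} $B_i$ lies at height $z_i$. It runs from $P_i$ along a \emph{horizontal edge} to $(x_{i+1},y_i)$, and then along a \emph{vertical edge} to $P_{i+1}$. The \emph{post} at $P_i$ is the edge parallel to the $z$-axis that joins $B_{i-1}$ to $B_i$. It \emph{spans} the heights strictly between $z_{i-1}$ and $z_i$.

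Only the order of the values of each coordinate matters. If we normalize these values to $\frac12,\dots,n-\frac12$ and mark the start, corner and end of each bend by $Y$, $Z$ and $X$, we obtain exactly the configurations satisfying the marking conditions of \cite{BL}. Each value of a coordinate corresponds to a \emph{flat}. Lengths are measured after this normalization, and an edge of length one is \emph{short}.

Let $x$ increase to the east and $y$ to the north. A cube polygon is a \emph{cube diagram} if it satisfies the crossing conditions of \cite{BL}, which read as follows.
\begin{itemize}
\item[(C1)] If the horizontal edge of $B_i$ crosses the vertical edge of $B_j$ in the $(x,y)$-projection, then $z_i<z_j$.
\item[(C2)] A post due north of an interior point of the horizontal edge of $B_i$ does not span $z_i$.
\item[(C3)] A post due west of an interior point of the vertical edge of $B_i$ does not span $z_i$.
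\end{itemize}
A short edge has no crossings in any projection, so it imposes no condition.

Cube diagrams have two symmetries. The first, $\rho$, permutes the coordinates cyclically. The second, $\iota$, applies $(x,y,z)\mapsto(-y,-x,-z)$ and reverses the orientation of the link. It exchanges horizontal with vertical, north with west, and (C2) with (C3).

\subsection{Grid Diagrams}
The $(x,y)$-projection of a cube diagram is an oriented grid diagram. We call its closed horizontal segments \emph{rows} and its closed vertical segments \emph{columns}. Columns pass over rows. Each row runs from an $O$ corner to an $X$ corner, and the posts lie over the $O$ corners. We place the rows and columns of a grid diagram of size $n$ at the coordinates $1,\dots,n$. For a row $R$ and a column $C$, put
\[
\lo(R)=y(R)-n-1,\qquad \hi(C)=n+x(C).
\]
Thus $\lo(R)<0$ and $\hi(C)>n$.

\subsection{Standard Lifts}
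As in \cite[Lemma 2.4]{BL}, we separate rows from columns by stabilizing at $X$ corners. We then sort the heights.

Let $G$ be a grid diagram. Give each row $R$ two consecutive $y$-values $\eta_R,\eta'_R$, and each column $C$ two consecutive $x$-values $\xi_C,\xi'_C$. Each pair may be in either order. If $C^-,R,C,R^+$ follow one another along $G$, take
\begin{itemize}
\item a \emph{low bend} from $(\xi_{C^-},\eta_R)$ to $(\xi'_C,\eta'_R)$ at height $\lo(R)$, and
\item a \emph{high bend} from $(\xi'_C,\eta'_R)$ to $(\xi_C,\eta_{R^+})$ at height $\hi(C)$.
\end{itemize}
The resulting cube polygon is a \emph{standard lift} of $G$. It has twice the size of $G$. The horizontal edge of each high bend is short. So is the vertical edge of the low bend of $R$, which we call the \emph{tail} of $R$.

\begin{lemma}\label{standard}
Every standard lift is a cube diagram.
\end{lemma}

\begin{proof}
Only horizontal edges of low bends and vertical edges of high bends can have crossings, which gives (C1). A post north of the horizontal edge of $R$ rises from $R$ or from a row further north. Its lower end is therefore at height at least $\lo(R)$, which gives (C2). Condition (C3) follows by $\iota$.
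\end{proof}

\section{Counting Moves}\label{sec:moves}

\subsection{Grid Moves}
The grid moves are commutations, stabilizations, destabilizations and cyclic permutations. As in \cite{BL}, a commutation exchanges two adjacent rows or columns whose endpoints do not strictly interleave. In particular, two commuting rows may be joined by a column.

A short column, on a component with at least three columns, can be \emph{collapsed} by merging the two rows it joins. The inverse operation \emph{splits} a row. Short rows are collapsed in the same way. Every destabilization is the collapse of a short column. Conversely, a short column commutes with every column, so a collapse in a grid of size $m$ consists of $O(m)$ commutations and a destabilization.

The proof of \cite[Proposition 3.1]{BL} expresses a cyclic permutation by two stabilizations, $O(m)$ commutations and two destabilizations. The size there never exceeds $m+2$.

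\subsection{Cube Moves}
A \emph{cube commutation} exchanges two adjacent flats, provided that the result is a cube diagram and no two parallel edges in these flats interleave. A \emph{cube stabilization} replaces three consecutive edges by a staircase of six. The second, third and fourth new edges are short, and every new edge points the same way as the old edge parallel to it. We first show that the interleaving condition need not be checked.

\begin{lemma}\label{swap}
Two cube diagrams that differ by an exchange of adjacent flats differ by a cube commutation.
\end{lemma}

\begin{proof}
By $\rho$, we may assume that the heights of two bends $B$ and $B'$ are exchanged. Both orders satisfy (C1), so the projections of the bends do not cross. Suppose their horizontal edges interleave, with that of $B'$ further north. One end of it is due north of an interior point of the horizontal edge of $B$. Since the bends do not cross, a post of $B'$ is due north of that point as well. This post does not end on $B$, so in one of the two orders it spans the height of $B$. That contradicts (C2). The vertical edges are handled by $\iota$.
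\end{proof}

In particular, reversing the order of a pair $\eta_R,\eta'_R$ or $\xi_C,\xi'_C$ in a standard lift is a cube commutation.

A \emph{step} is a pair of consecutive short edges on a component of size at least $3$. To \emph{remove} it, delete the flat containing both edges, and merge each of the two pairs of adjacent flats that the edges join.

\begin{lemma}\label{step}
Removing a step from a cube diagram gives a cube diagram. If the edges next to the step have lengths $a$ and $b$, the removal can be done by at most $\min(a,b)+2$ commutations and one destabilization.
\end{lemma}

\begin{proof}
By $\rho$, we may assume that the step is a bend $B$ from $P$ to $P'$, at height $z$. Let $A$ and $A'$ be the bends before and after it, at heights $z_-\ne z_+$. We vary $z$ and the directions of the two short edges. The bend $B$ imposes no conditions, so only the following can be affected.
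\begin{enumerate}
\item Conditions between the posts $P,P'$ and a bend other than $A,B,A'$. The two posts have the same position relative to such a bend. These conditions persist as long as the smallest interval containing $z_-,z,z_+$ does not grow.
\item Conditions that $P'$ does not span $z_-$, or that $P$ does not span $z_+$. These hold whenever $z$ lies between $z_-$ and $z_+$, and they are unchanged while $z$ passes other heights.
\item Condition (C1) for the vertical edge of $A$ and the horizontal edge of $A'$. These edges do not cross if the horizontal edges of $B$ and $A'$ point the same way.
\end{enumerate}
Move $z$ monotonically until it lies between $z_-$ and $z_+$, next to whichever of them was nearer. Now $P$ or $P'$ is short. Reverse the horizontal edge of $B$, if necessary, to agree with that of $A'$. Then reverse its vertical edge, if necessary, to agree with that of $A$ when $P$ is short, and with that of $A'$ otherwise. By Lemma~\ref{swap}, all these exchanges are commutations.

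The result is a stabilization of the polygon with the step removed. That polygon is a cube diagram, since each of its crossings is also present in the stabilized diagram.
\end{proof}

\subsection{Lifting Grid Moves}
We now follow grid moves with standard lifts.

\begin{lemma}\label{liftstab}
Suppose $G$ has size $m$ and $G'$ is obtained by collapsing a short column of $G$. Then every standard lift of $G$ is joined to a standard lift of $G'$ by $O(m)$ cube moves, through diagrams of size at most $2m$.
\end{lemma}

\begin{proof}
Let the column run from $R_1$ to $R_2$. Direct the tails of these rows so that $\eta'_{R_1}$ and $\eta_{R_2}$ are consecutive. The high bend of the column is then a step. Remove it. The low bends of $R_1$ and $R_2$ are now joined by a short post, which forms a step with the tail of $R_1$. Removing this step leaves a standard lift of $G'$.
\end{proof}

\begin{lemma}\label{liftcomm}
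Suppose $G$ and $G'$ have size $m$ and differ by a commutation. Then every standard lift of $G$ is joined to a standard lift of $G'$ by $O(1)$ cube moves, through diagrams of size at most $2m+1$.
\end{lemma}

\begin{proof}
By $\iota$, we may assume that two rows $R$ and $R'$ are exchanged. In the lift, the name of a row will refer to its low bend and its two posts. If the rows share a column, order the two $x$-values of that column so that their horizontal edges are disjoint or strictly nested.

We will permute only the $y$-values and the heights of $R$ and $R'$. Their tails may lengthen, but will pass no $y$-values of other rows. The proof of Lemma~\ref{standard} therefore continues to verify every condition except those between $R$ and $R'$.

\medskip

Suppose the horizontal edges are disjoint, with $R$ to the west. The only possible violation is a post of $R$ that lies due west of the tail of $R'$ and spans its height. There is no such post if $R'$ is lower than $R$, or if both $y$-values of $R$ are on the same side of those of $R'$. So make $R'$ the lower row, exchange the $y$-values by four commutations, and put the heights in their standard order.

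\medskip

Suppose instead that $R'$ is nested inside $R$. Since moves are reversible, we may assume that $R'$ starts north of $R$, and hence higher. Let $\eta$ be the $y$-value of the horizontal edge of $R$. We first give the west post of $R$ a $y$-value $\eta_0$ immediately south of $\eta$.

If $R$ points west, we simply direct its tail south. If $R$ points east, we direct its tail north and insert a step at its west end. The new bend starts from the west post, now at level $\eta_0$, and ends at level $\eta$. Its height is next to that of $R$. Its new $x$-value is next to that of the post, on the side where it does not separate the two $x$-values of the adjacent column. This gives a cube diagram, because the new edges are short and the west post is south of both edges of the original bend. By Lemma~\ref{step} it costs $O(1)$ moves. We regard the step as part of $R$.

In either case, all posts and vertical edges of $R$ lie outside the $x$-range of $R'$. Those to the west of $R'$ are the west post, a vertical edge from $\eta_0$ to $\eta$, and possibly a short post at level $\eta$. No other part of $R$ is south of $\eta$. Proceed as follows.
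\begin{enumerate}
\item Move both $y$-values of $R'$ to lie between $\eta_0$ and $\eta$. As $R'$ is higher, a violation would require a post of $R$ due west of the tail of $R'$ to span its height. The west post is too far south, and the other is short.
\item Lower $R'$ below $R$. At this point the two do not cross, and no post of one is due north or due west of an edge of the other.
\item Move both $y$-values of $R'$ south of $\eta_0$. The tail of $R'$ passes the west post, which no longer spans its height.
\end{enumerate}
Removing the step, if there is one, gives a standard lift of $G'$.
\end{proof}

\subsection{Equivalent Cube Diagrams}
The main remaining task is the following.

\begin{lemma}[Sweep Lemma]\label{sweep}
A cube diagram of size $n$ is joined to a standard lift of its $(x,y)$-projection by $O(n^2)$ cube moves, through diagrams of size at most $\frac52n+4$. Only $O(n)$ of these moves change the size.
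\end{lemma}

The idea is to sweep from south to north, lowering the rows and raising the columns as we meet them. Each column met by the sweep line carries one temporary post. To describe the intermediate diagrams, we put heights on a fixed grid diagram $G$. We regard $G$ as a closed curve or union of curves, with two distinct points over each crossing.

A \emph{terrace} on $G$ consists of a finite set of points, called \emph{posts}, and distinct heights for the closed arcs between consecutive posts, called \emph{ledges}. Every $O$ corner is a post and no $X$ corner is. A ledge consists of a horizontal part followed by a vertical part, one of which may be a single point. So a terrace is a cube polygon, except that posts may have equal $x$- or $y$-coordinates. A \emph{resolution} is a cube polygon obtained by breaking these ties in any way that obeys the following rule.
\begin{itemize}
\item[(R)] The posts on a column, read from south to north, move in the $x$-direction away from the row at its south end. The posts on a row, read from east to west, move in the $y$-direction away from the column at its east end.
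\end{itemize}
For example, if the row at the south end of a column lies to its west, then $x$ increases as we read the posts. A terrace is \emph{admissible} if the following hold.
\begin{itemize}
\item[(T1)] At each crossing, at most one of the two points is a post, and every ledge through the point on the row is lower than every ledge through the point on the column.
\item[(T2)] If a post $p$ is due north or due west of a point $q$ of $G$, and no row or column contains both, then $p$ does not span the height of a ledge through $q$.
\end{itemize}

\begin{lemma}\label{resolve}
Every resolution of an admissible terrace is a cube diagram.
\end{lemma}

\begin{proof}
Suppose that, in the resolution, a post $p$ is due north of an interior point of the horizontal edge of a ledge $e$. In $G$, the horizontal part of $e$ then contains a point $q$ with $x(q)=x(p)$ and $y(q)\le y(p)$. If $q=p$, then $p$ ends at the height of $e$. If $q$ and $p$ are the two points over a crossing, then (T1) applies. If $q$ is strictly south of $p$ and they are not on the same column, then (T2) applies.

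In the remaining case $p$ and $q$ lie on one column. Either $e$ joins consecutive posts of this column, or $q$ is the south end of the column. In the latter case the horizontal edge extends from the southernmost post of the column along the south row. In both cases (R) prevents $x(p)$ from being interior to that edge. This proves (C2), and (C3) follows by $\iota$.

Now suppose that the horizontal edge of $e$ crosses the vertical edge of $e'$. Then the horizontal part of $e$ and the vertical part of $e'$ contain points $q$ and $q'$ over the same point of the plane. Suppose $q\ne q'$. If $q$ were on the column and $q'$ on the row, both would be posts, contrary to (T1). So $q$ is on the row, and (T1) gives (C1). If $q=q'$, this point is a post between $e$ and $e'$. It cannot lead from $e$ to $e'$, since it would then be an $X$ corner. So it leads from $e'$ to $e$, and the two edges share an endpoint and do not cross.
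\end{proof}

Three operations, performed through admissible terraces with $O(n)$ posts, are therefore realized by cube moves on resolutions.
\begin{itemize}
\item \emph{Sliding a post} along the interior of a row or column costs one commutation for each post whose coordinate it passes. When it meets several equal coordinates at once, it passes them one at a time among the resolutions of that terrace.
\item \emph{Raising or lowering a ledge} monotonically costs $O(n)$ commutations.
\item \emph{Inserting or deleting a post} in the interior of a row or column, between ledges of consecutive heights, costs $O(n)$ moves. We do this only when all ties are between posts on a common row or column. In the resolution the post is then short, and by (R) so is the following horizontal edge or the preceding vertical edge. Hence Lemma~\ref{step} applies.
\end{itemize}

\begin{proof}[Proof of the Sweep Lemma]
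Let $G$ be the projection of the cube diagram $\Gamma$, and let the heights of $\Gamma$ be $1,\dots,n$. Write $h(R)$ and $h(C)$ for the height in $\Gamma$ of the bend containing a row $R$ or a column $C$. A ledge is \emph{old} if it has the height it has in $\Gamma$, up to the small perturbations made when posts are inserted.

For $0\le t\le n$, define a terrace $T_t$ as follows. The rows with $y\le t$ are \emph{finished}. Each finished row $R$ has a \emph{corner post}, on the column leaving its $X$ corner, at distance $\frac18$ from that corner. The ledge from the $O$ of $R$ to its corner post has height $\lo(R)$. Each column $C$ meeting the line $y=t+\frac12$ has a \emph{cut post} at level
\[
y=t+\frac12+\frac{x(C)}{4n}.
\]
The remaining ledges south of the cut are \emph{high}: on a column $C$ they have height $\hi(C)$. The ledges north of the cut are old. Then $T_0$ is $\Gamma$, and the resolution of $T_n$ is a standard lift of $G$.

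\medskip

We pass from $T_{t-1}$ to $T_t$. Let $R$ be the row at level $t$. To \emph{treat} a column $C$, first insert the corner post of $R$ if it belongs on $C$. Then do whichever of the following applies, if any.
\begin{itemize}
\item If $C$ passes through level $t$, slide its cut post to its position in $T_t$.
\item If the north end of $C$ is on $R$, raise the ledge just north of its cut post until it is next to $\hi(C)$, and delete the cut post.
\item If the south end of $C$ is on $R$, insert a cut post at its position in $T_t$, and raise the ledge just south of it to $\hi(C)$.
\end{itemize}
The passage has three stages.
\begin{enumerate}
\item Treat the columns from east to west, stopping after the column at the west end of $R$.
\item Insert a \emph{row post} on $R$ at distance $\frac18$ from its $O$, and lower the ledge between them to $\lo(R)$. Slide the row post to distance $\frac18$ from the $X$. Lower the ledge on its other side until it is next to $\lo(R)$, and delete the row post. From now on $R$ counts as finished.
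\item Treat the remaining columns from east to west.
\end{enumerate}

\medskip

We check that every terrace in this process is admissible. At a crossing, the row is never above its old height and the column is never below its old height. No cut post is at level $t$ while the row post exists. This gives (T1).

Let $p$ and $q$ be as in (T2). First, $q$ is not on a ledge that is being lowered or raised. A ledge being lowered lies within $\frac18$ of a corner of $R$, and any post due north or due west of one of its points shares a row or column with that point. A ledge being raised lies on a column $C$ at an end of $R$. At that time there is no row post, and the cut posts west of $C$ are south of the ledge. The corner post of $R$, if present, is on $C$ or east of $C$. The $O$ of $R$ is level with the ledge only if it lies on the ledge. So no post is in the required position.

Next, suppose $p$ is an $O$ corner with two old ledges. It spans no low or high height. For an old ledge through $q$, condition (T2) follows from (C2) or (C3) for $\Gamma$. Here $q$ lies on a bend of $\Gamma$ that does not contain $p$, so the small perturbations are irrelevant.

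Every other post $p$ is south of level $t+1$. It is a cut post, the row post, or the $O$ or corner post of $R$ or of a finished row. There are four cases.
\begin{enumerate}
\item[(a)] \emph{$q$ is south of $p$, in the interior of a row.} If the row is finished, it is lower than both ends of $p$. Otherwise the row is $R$, and $p$ is the cut post of a column $C$ crossing $R$. Then $h(R)<h(C)$, so again the row is lower than both ends of $p$.
\item[(b)] \emph{$q$ is south of $p$, on a column.} Then $p$ is the row post. The ledges through $q$ are high or belong to finished rows, so $p$ spans none of their heights.
\item[(c)] \emph{$q$ is east of $p$, on $R$ or between its $X$ and its corner post.} Then $p$ is a sliding cut post on a column $C$. In stage (1), $C$ crosses $R$, and $h(R)<h(C)$. In stage (3), $R$ is finished. Either way $R$ is lower than both ends of $p$. If $q$ is the corner post, its other ledge is high and above both ends of $p$.
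\item[(d)] \emph{$q$ is any other point east of $p$.} Then $q$ lies on a column $C'$ further east. This column is high at $q$, because the columns are treated from east to west and eastern cut posts stay north of western ones. The height $\hi(C')$ is above both ends of $p$.
\end{enumerate}
This proves (T2).

\medskip

Finally we count. A sliding cut post passes no other cut post, so it passes at most two posts. Apart from these slides, the passage from $T_{t-1}$ to $T_t$ uses a bounded number of operations, each of cost $O(n)$. This gives $O(n^2)$ moves in all, with $O(n)$ changes of size.

The terrace $T_t$ has $n$ posts at $O$ corners, $t$ corner posts, and at most $2\min(t,n-t)$ cut posts. The total is at most $\frac52n$. Each passage inserts at most four posts: a corner post, two cut posts and the row post.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the Sweep Lemma to $\Gamma$ and to $\Gamma'$. Replace each cyclic permutation in the given sequence by $O(m)$ commutations and four stabilizations or destabilizations. The new sequence has $O(N+mS)$ commutations and $O(S)$ other moves, and its grids have size at most $m+2$. By Lemmas~\ref{liftstab} and~\ref{liftcomm}, it can be followed by $O(N+mS)$ cube moves through diagrams of size at most $2m+5\le\frac52m+4$. The two standard lifts that we obtain of the projection of $\Gamma'$ differ by at most $2m$ commutations.
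\end{proof}

\section{A polynomial bound}\label{sec:poly}

Grid moves are known to imitate Reidemeister moves; see for instance \cite{Dy}. We need a quantitative form of this fact, including a bound for planar isotopies.

\subsection{Words}
Read a grid diagram from south to north. Between consecutive rows we see an ordered list of oriented columns, and each row deletes or inserts entries at certain places in the list. We call this record the \emph{word} of the diagram. To realize a word, we may put each new column anywhere in its gap. Two grid diagrams of size $\ell$ with the same word differ by at most $\ell^2$ commutations. Indeed, two columns that occur in opposite orders in the two diagrams are never on the same list, so they do not interleave.

A word is \emph{elementary} if each row is a cup or cap with no crossings, or carries a strand northward under exactly one neighbor. Elementary words are the usual sliced diagrams made of cups, caps and crossings. A row that carries a strand northward with no crossings is \emph{idle}. Idle rows can be created by splitting columns, and so can also be deleted.

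By a theorem of Turaev and Freyd--Yetter \cite{Tu,FY}, two sliced diagrams of isotopic tangles are related by the following \emph{Turaev moves} and their inverses.
\begin{enumerate}
\item Exchange two consecutive letters, one of which lies to the left of the other.
\item Cancel a cup and a cap forming a zigzag.
\item Cancel a crossing between the legs of an adjacent cup or cap.
\item Cancel two opposite crossings.
\item Apply the braid relation.
\item Slide a strand across a cup or cap, moving its crossing from one leg to the other.
\end{enumerate}

\begin{lemma}\label{turaev}
A Turaev move on a word of length $\ell$ is realized by $O(\ell^2)$ commutations and $O(1)$ other grid moves.
\end{lemma}

\begin{proof}
At a cost of $O(\ell^2)$ commutations we may choose any realization of a word. For (1), choose one in which the two rows are disjoint, and commute them. In (2), (3) and (4), the two rows are joined by a short column. Collapse it, and delete the resulting row if it is idle.

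In (5), the lowest strand passes under the other two along consecutive rows. Merge these rows. The row of the third crossing can be placed inside the merged row, so commute them and split the long row again.

In (6), if the legs pass under the strand, both sides collapse to the same single row. Suppose the strand passes under a leg of a cap. Split its row into one row going under the opposite leg and one returning under both legs. The second row contains the cap. Commute it past the cap, where it becomes idle, and delete it. Cups are treated in the same way.
\end{proof}

\subsection{Planar Isotopies}
A \emph{drawing} of a link diagram is a straight-line plane graph whose vertices are the crossings and finitely many other points of the diagram, with no two vertices level. Replace a neighborhood of each vertex by a fixed sliced diagram that depends only on the crossing and on which edges go north. Use one letter or none whenever possible. This gives the \emph{word} of the drawing.

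We use the following theorem of Alamdari et al.\ \cite{morph}. Given two straight-line planar drawings of a graph on $v$ vertices, with the same faces, outer face and nesting of components, one can be deformed to the other through planar drawings by $O(v)$ motions, in each of which every vertex moves with constant velocity.

\begin{lemma}\label{planar}
Suppose two drawings with at most $v$ vertices differ, as link diagrams, by a planar isotopy. Then their words are related by $O(v^3)$ Turaev moves, through words of length $O(v)$.
\end{lemma}

\begin{proof}
Subdivide edges so that both are drawings of one graph with $O(v)$ vertices, and apply the theorem above. After a small perturbation, at most one pair of vertices is level at any time. Each pair becomes level at most once in each motion, so this happens $O(v^3)$ times. At other times the word does not change.

When two nonadjacent vertices pass each other, their letters are exchanged by $O(1)$ moves of type (1). When adjacent vertices pass, the word changes only in a thin box around the edge between them. There, one tangle word of bounded size is replaced by an isotopic one. There are finitely many such pairs of words, so $O(1)$ Turaev moves suffice.
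\end{proof}

\begin{proof}[Proof of Theorem~\ref{reid}]
Put $v=n^2+r$. Every diagram in the Reidemeister sequence has $O(v)$ crossings and components. For each Reidemeister move, shrink the disk in which it takes place to a vertex. Subdivide the resulting plane graph to make it simple, and straighten it by F\'ary's theorem. Inserting small polygonal copies of the two sides of the move gives drawings, with $O(v)$ vertices, of the diagrams before and after it. Their words differ by isotopic tangle words of bounded size, and hence by $O(1)$ Turaev moves.

At each end of the sequence, tilt the rows of the grid diagram slightly to get a drawing. Its word is obtained from the grid diagram by $O(n^2)$ splittings of rows and deletions of idle rows. Now join consecutive drawings by Lemma~\ref{planar}. We have used $O((r+1)v^3)=O(v^4)$ Turaev moves. By Lemma~\ref{turaev}, Theorem~\ref{main} applies with $N=O(v^6)$, $S=O(v^4)$ and $m=O(v)$.
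\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
Lackenby \cite[Theorem 1.1]{L2} proved that for each link type there is a polynomial $p$ such that diagrams with $c_1$ and $c_2$ crossings differ by at most $p(c_1)+p(c_2)$ Reidemeister moves. Use this to carry both projections, which have fewer than $n^2$ crossings, to a fixed diagram of $L$. The finitely many orientations of that diagram which represent $L$ are related by a number of Reidemeister moves depending only on $L$. Theorem~\ref{reid} gives the first assertion.

Now let $G$ be a grid diagram of the unknot, of size $n$ and writhe $w$. By \cite[Theorem 1.3 and Lemma 2.4]{L1}, it can be reduced to size $2$, through grids of size at most $m=2n+|w|+1$, by $O(n^{10}+n^8m^2)$ commutations and $O(n^9+n^8m)$ other grid moves. The Legendrian fronts associated with $G$ and its mirror image have at most $2n$ cusps. Legendrian unknots have negative Thurston--Bennequin number \cite{Be}, so $|w|<n$ and $m\le3n$. Theorem~\ref{main} gives $O(n^{10})$ cube moves through diagrams of size $O(n)$.

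Finally, Dynnikov \cite{Dy} proved that $G$ can be reduced to size $2$ by grid moves that never increase the size. The last assertion is therefore Theorem~\ref{main} with $m=n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The Number of Moves}

\begin{proof}[Proof of Theorem~\ref{lower}(1)]
For $n\ge5$ and indices modulo $n$, put
\[
P_i=\bigl(i,(-1)^i(n-i)\bigr)\quad(1\le i<n),\qquad P_n=(n,n).
\]
Put $z_{n-1}=n$ and $z_n=-n$. For $1\le i\le n-2$, take $z_i=i$ in $\Gamma$ and $z_i=(-1)^ii$ in $\Gamma'$.

Every horizontal edge is short except that of $B_n$, which is northernmost. So the common projection has no crossings, and (C1) and (C2) hold. The only vertical edge with a post due west of its interior is that of $B_{n-1}$, which is the highest bend. So (C3) holds, and both polygons are cube diagrams of the unknot.

In $\Gamma$ all but three posts are short, so its $(y,z)$-projection has at most $3n$ crossings. In the $(y,z)$-projection of $\Gamma'$, the post at $P_k$ crosses the vertical edge of $B_j$ whenever $1\le j$ and $j+2\le k\le n-2$. This gives $\binom{n-3}{2}$ crossings. A grid commutation or stabilization changes the number of crossings by at most four. Hence at least $\frac14\bigl(\binom{n-3}{2}-3n\bigr)$ cube moves are needed.
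\end{proof}

\subsection{The Number of Stabilizations}
A component of size $2$ is a \emph{hexagon}. It consists of the six edges of a box that avoid two opposite corners. Label the corners of the box by $(\pm1,\pm1,\pm1)$. The hexagon has \emph{type} $0$, $1$, $2$ or $3$ according as it avoids
\[
\pm(1,1,1),\quad \pm(-1,1,1),\quad \pm(1,-1,1)\quad\text{or}\quad\pm(1,1,-1).
\]
Both $\rho$ and $\iota$ preserve type $0$, and $\rho$ permutes the other types cyclically.

\begin{proof}[Proof of Theorem~\ref{lower}(2)]
Let $\Gamma$ consist of $k=n/2$ hexagons of type $0$ with concentric nested boxes. Obtain $\Gamma'$ by translating them in the $z$-direction until their $z$-intervals are disjoint. No projection of either polygon has a crossing. So both are cube diagrams of the trivial link, and they have the same $(x,y)$-projection.

Suppose a component $K$ lies inside the box of a hexagon $H$ of type $0$. Parallel flats of $H$ are not adjacent, so $H$ keeps its type until it is stabilized. We claim that $K$ stays inside the box until then. It could leave only by a commutation between flats of $K$ and $H$. By $\rho$ and $\iota$, we may assume that the top bend of $K$ passes above the top bend of $H$. The horizontal edge of the latter runs along the south side of the box. The posts of the top bend of $K$ would lie due north of this edge and span its height, contrary to (C2).

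In $\Gamma'$ no box contains another component. So each of the $k-1$ outer hexagons of $\Gamma$ must be stabilized at least once.
\end{proof}

\subsection{The Size}
Linking restricts the types of hexagons. This lets us use the familiar fact that no single vertex of a properly $3$-colored complete tripartite graph can be recolored.

\begin{lemma}\label{types}
If two hexagons in a cube diagram have nonzero linking number, then their types are distinct elements of $\{1,2,3\}$.
\end{lemma}

\begin{proof}
Call them $A$ and $B$. In every projection each passes over the other, so their intervals interleave on all three axes. Hence a corner $a$ of the box of $A$ lies inside the box of $B$, and a corner $b$ of the box of $B$ lies inside the box of $A$. Say that a hexagon is \emph{ahead} on an axis if its interval has the larger endpoints.

Suppose $A$ is ahead in $z$. In the $(x,y)$-projection, a vertical edge of $B$ passes over a horizontal edge of $A$. The former must be on the top face of its box and the latter on the bottom face of its box. So $A$ contains the $x$-parallel edge of its box at $a$, and $B$ contains the $y$-parallel edge of its box at $b$.

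By $\rho$, the hexagon that is ahead in $z$, $x$ or $y$ contains, at its inner corner, the edge parallel to $x$, $y$ or $z$ respectively. The other contains the edge parallel to $y$, $z$ or $x$ respectively. A hexagon cannot contain three edges at one corner, so neither is ahead on all axes. After renaming and applying a power of $\rho$, we may assume that $A$ is ahead in $z$ only. Then $A$ contains the $x$- and $z$-parallel edges at $a=(1,1,-1)$, so it avoids $(1,-1,-1)$ and has type $1$. Likewise $B$ contains the $y$- and $z$-parallel edges at $b=(-1,-1,1)$, so it has type $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(3)]
Let $H_1,H_2,H_3$ be the hexagons of types $1,2,3$ with boxes
\[
[2,5]\times[1,4]\times[3,6],\quad [3,6]\times[2,5]\times[1,4],\quad [1,4]\times[3,6]\times[2,5].
\]
Their $(x,y)$-projection has the following six crossings.
\[
\begin{array}{l|cccccc}
\text{crossing}&(3,4)&(5,2)&(4,4)&(2,3)&(4,5)&(3,3)\\ \hline
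\text{height of the horizontal edge}&3&1&3&2&4&2\\
\text{height of the vertical edge}&4&6&5&3&5&4
\end{array}
\]
Thus (C1) holds. The union is invariant under $\rho$, so it is a cube diagram. Any two of its components form a Hopf link.

Let $\Gamma(a,b,c)$ be obtained by replacing $H_1,H_2,H_3$ with $a,b,c$ nearby concentric copies. Copies of one hexagon do not cross in any projection, so this is again a cube diagram. Its components fall into three \emph{classes}, and two components have nonzero linking number exactly when they are in different classes.

\medskip

We claim that the projections of $\Gamma(a,b,c)$ and $\Gamma(b,c,a)$ are related without stabilization. In the former, the blocks of columns belong to the classes $3,1,2,3,1,2$, read from the west. The blocks of rows belong to $1,2,3,1,2,3$, read from the south. The $O$ corners are southwest and northeast in classes $1$ and $2$, and northwest and southeast in class $3$.

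Move the first block of columns to the east side, and the first block of rows to the north side, by cyclic permutations. The orders become $1,2,3,1,2,3$ and $2,3,1,2,3,1$, and the $O$ corners of classes $1$ and $3$ change diagonals. Reverse the order within each block of columns of class $3$ and each block of rows of class $1$, so that the rectangles are concentric again. This uses only commutations of nested segments. The result is the projection of $\Gamma(b,c,a)$, with classes $2,3,1$ in the roles of $1,2,3$.

\medskip

Now take $\Gamma=\Gamma(k+1,k,k)$ and $\Gamma'=\Gamma(k,k,k+1)$, of size $n=6k+2$. Suppose they are joined through diagrams of size less than $n+k$. Follow the components along the sequence. Linking numbers are preserved, so the classes are preserved too. Every component has size at least $2$, so at each moment fewer than $k$ components fail to be hexagons. Hence every class contains a hexagon.

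By Lemma~\ref{types}, all hexagons in a class then have the same type, and the three classes have the types $1,2,3$ in some order. A cube move changes at most one component, considered as a cube polygon by itself. So it preserves the types of two classes, and therefore of the third. But the class with $k+1$ components has type $1$ in $\Gamma$ and type $3$ in $\Gamma'$. This contradiction shows that every sequence reaches size at least $n+k=(7n-2)/6$.
\end{proof}

\end{document}
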